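\documentclass[a4paper,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{geometry,amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{propo}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand\ZZ{\mathbb Z}
\newcommand\QQ{\mathbb Q}
\newcommand\RR{\mathbb R}
\newcommand\CC{\mathbb C}
\newcommand\PP{\mathbb P}
\newcommand\Af{\mathbb A}
\newcommand\QQbar{\overline{\mathbb Q}}
\newcommand\Pf{\mathbf P}
\newcommand\Kc{\mathcal K}
\newcommand\Kb{\mathcal K^{\mathrm b}}
\newcommand\Oc{\mathcal O}
\newcommand\one{\mathbf 1}
\newcommand\dd{\mathrm d}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Spec}{Spec}

\title{Three maps suffice for the rules of Kontsevich--Zagier}
\author{Claude}
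\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Every real period is, up to sign, the volume of a compact semi-algebraic set. We prove a corresponding reduction for the relations between periods. Any equality of such volumes that follows from the Kontsevich--Zagier rules can be obtained by cutting and pasting, multiplying by unit intervals, permuting coordinates, and applying three fixed maps:
\[
 x\mapsto x+1,\qquad (x,y)\mapsto(x,x+y),\qquad (x,y,z)\mapsto(x,xy,z/x).
\]
Auxiliary sets of finite volume may be added and removed along the way. They are not needed if all shears by rational functions are allowed. The period conjecture is therefore equivalent to a version of Hilbert's third problem for an explicit group of birational maps, finitely generated in each dimension. We solve this problem for plane regions and solids of revolution, and show that polynomial shears cannot replace rational ones.
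\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A real \emph{period}, in the sense of Kontsevich and Zagier~\cite{KZ}, is the value of an absolutely convergent integral $\int_S f$, where the set $S\subset\RR^d$ and the function $f$ are semi-algebraic with real algebraic coefficients. One obtains the same numbers by taking $f$ rational. We refer to~\cite{Ayoub,HMS} for the theory of periods and its relation to motives.

Viu-Sos~\cite{Viu} showed how to transform any integral representing a non-zero period into the volume of a compact semi-algebraic set, up to sign. This simplifies the objects of the theory. The purpose of this paper is to simplify the operations that relate them.

\subsection{The rules and the conjecture}

Let $\Pf$ be the abelian group generated by the pairs $(S,f)$ as above, for all $d\ge0$, subject to the following \emph{KZ-rules}.
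\begin{enumerate}
\item[(KZ1)] \textbf{Additivity.} The pair $(S,f)$ is additive in $f$ and for disjoint unions in $S$. It is zero if $S$ has measure zero.
\item[(KZ2)] \textbf{Change of variables.} If $\varphi:S\to S'$ is a semi-algebraic $C^1$-diffeomorphism of open sets, then $(S',f)=(S,(f\circ\varphi)\,|\Jac\varphi|)$.
\item[(KZ3)] \textbf{Newton--Leibniz formula.} Let $S=\{(x,t)\mid x\in B,\ a(x)<t<b(x)\}$, where $a<b$ may be infinite. Let $F$ be semi-algebraic and continuous in $t$, with finite limits $F^-$ and $F^+$ at the two ends. If $\partial_tF$ is integrable, then $(S,\partial_tF)=(B,F^+-F^-)$.
\end{enumerate}
Stokes' formula for continuous semi-algebraic forms on compact domains follows by treating one coordinate at a time. Two integrals are \emph{KZ-equivalent} if they are equal in $\Pf$. Two sets $S_1,S_2$ of finite volume are KZ-equivalent if $(S_1,1)$ and $(S_2,1)$ are. The \emph{Kontsevich--Zagier conjecture}~\cite[Conjecture~1]{KZ} asserts that the evaluation map $\Pf\to\RR$ is injective.

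\subsection{A reduction of the rules}

Rules (KZ2) and (KZ3) involve arbitrary algebraic functions. We show that they can be replaced by a finite list of maps. For $N\ge3$, consider the volume-preserving birational maps of $\RR^N$
\begin{align*}
 g_1(x)&=(x_1+1,\ x_2,\ x_3,\ x_4,\dots,x_N),\\
 g_2(x)&=(x_1,\ x_1+x_2,\ x_3,\ x_4,\dots,x_N),\\
 g_3(x)&=(x_1,\ x_1x_2,\ x_3/x_1,\ x_4,\dots,x_N).
\end{align*}
Let $g_4$ exchange the first two coordinates, and let $g_5$ permute all the coordinates cyclically. Put $I=(0,1)$, and write $S^{(N)}=S\times I^{N-d}$ for $S\subset\RR^d$ and $N\geq d$.

\begin{thm}[\bf Reduction to three maps]\label{thm:main}
Two bounded semi-algebraic sets $K_1$ and $K_2$ are KZ-equivalent if and only if there exist $N\geq 3$ and integrable semi-algebraic functions $\psi_1,\dots,\psi_5:\RR^N\to\ZZ$ such that
\begin{equation}\label{eq:main}
 \one_{K_1^{(N)}}-\one_{K_2^{(N)}}=\sum_{i=1}^5(\psi_i-\psi_i\circ g_i)
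\end{equation}
almost everywhere.
\end{thm}

Each $\psi_i$ is an integer combination of indicator functions of sets of finite volume. Thus \eqref{eq:main} is a proof by cutting and pasting, in which auxiliary pieces may be added and later removed. A larger group makes these pieces unnecessary. A \emph{rational shear} of $\RR^N$ adds to one coordinate a rational function, with coefficients in $\QQ$, of the other coordinates. Let $E_N$ be the group generated by the rational shears and the permutations of coordinates.

\begin{thm}[\bf Equidecomposition by shears]\label{thm:shears}
Two semi-algebraic sets $S_1$ and $S_2$ of finite volume are KZ-equivalent if and only if, for some $N$, there are finitely many semi-algebraic sets $A_j$ and elements $e_j\in E_N$ such that, up to sets of measure zero,
\[
 S_1^{(N)}=\bigsqcup_j A_j\qquad\text{and}\qquad S_2^{(N)}=\bigsqcup_j e_j(A_j).
\]
\end{thm}

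Both theorems are unconditional. They turn the period conjecture into a problem of the same type as Hilbert's third problem.

\begin{cor}\label{cor:equiv}
The following statements are equivalent.
\begin{enumerate}
\item The Kontsevich--Zagier conjecture holds.
\item Any two bounded semi-algebraic sets of equal volume satisfy an identity \eqref{eq:main}.
\item Any two bounded semi-algebraic sets of equal volume are equidecomposable as in Theorem~\ref{thm:shears}.
\end{enumerate}
\end{cor}

They also show that algebraic functions are never needed to prove an identity between rational integrals.

\begin{cor}\label{cor:rational}
Two KZ-equivalent integrals with rational integrands can be joined through integrals with rational integrands, using only additivity, birational changes of variables, and the relation $(S\times I,f)=(S,f)$.
\end{cor}

The closest earlier work is that of Cresson and Viu-Sos~\cite{CVS}. They asked whether compact semi-algebraic sets of equal volume are always related by cutting, products with cubes and \emph{arbitrary} volume-preserving algebraic maps. By~\cite{Viu}, a positive answer implies the period conjecture. Our results give the converse, and they replace the class of all such maps by a fixed finite list. In the opposite direction, Ayoub~\cite{Ayoub} gave a form of the conjecture in which the domain is a cube, the integrand is an algebraic function, and the only non-linear rule is Stokes' formula.

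On the side of transcendence, Huber and W\"ustholz~\cite{HW} determined all linear relations between periods of curves. We combine their theorem with ours in Section~\ref{sec:examples}. The period theorems announced by OpenAI in December 2026, as quoted in~\cite{Xiang}, describe relations between periods through Mumford--Tate groups. They concern which relations hold, rather than how these are derived, and we do not use them. We do not prove the period conjecture itself.

The proof has to deal with three issues.
\begin{itemize}
\item A shear by an algebraic function is in general not birational on any open set. We show that its effect on bounded sets can still be reproduced by $g_1,\dots,g_5$. This is the main step. It rests on an identity between $27$ convergent integrals, some of which are singular.
\item Shears must account for all changes of variables. We show that they imply the defining relations of K\"ahler differentials over the ring of bounded semi-algebraic functions. Resolution of singularities identifies these differentials, in top degree, with the integrable functions.
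\item The auxiliary sets are unbounded. To cancel them, we first make them bounded by rational shears.
\end{itemize}
These are treated in Sections~\ref{sec:cav}, \ref{sec:kahler} and~\ref{sec:equidec}, respectively. Section~\ref{sec:examples} contains applications and a counterexample for polynomial maps. We conclude in Section~\ref{sec:concl}.

\medskip
\noindent\textit{Conventions.}
Semi-algebraic sets and functions have real algebraic coefficients. They are considered up to sets of measure zero, and all partitions are finite. We freely use cylindrical decomposition and the fact that semi-algebraic functions are piecewise analytic~\cite{BCR}, as well as resolution of singularities over $\QQ$~\cite{Hir}.

\section{Cavalieri's principle from three maps}\label{sec:cav}

The aim of this section is to prove that invariance under $g_1,\dots,g_5$ forces invariance of bounded sets under all bounded semi-algebraic shears.

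\subsection{A ring of sets}

Let $G_N$ be the group generated by $g_1,\dots,g_5$. The permutations and $g_2$ generate $\GL_N(\ZZ)$, so $G_N$ contains the integral affine group $\ZZ^N\rtimes\GL_N(\ZZ)$.

Let $\Kc$ be the abelian group generated by the classes $[S]$ of semi-algebraic sets $S\subset\RR^n$ of finite volume, for all $n$, with the relations
\[
 [S\sqcup S']=[S]+[S'],\qquad [S\times I]=[S],\qquad [gS]=[S]\quad(g\in G_n,\ n\ge3).
\]
Denote by $\Kb$ the subgroup generated by bounded sets.

\begin{lem}\label{lem:cobound}
One has $[K_1]=[K_2]$ in $\Kc$ if and only if an identity \eqref{eq:main} holds.
\end{lem}

\begin{proof}
Modulo additivity alone, the sets in $\RR^N$ generate the group of integrable semi-algebraic functions $\RR^N\to\ZZ$. Hence $\Kc$ is the direct limit of the quotients of these groups by the span of the functions $\psi-\psi\circ g$, for $g\in G_N$. The identities
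\[
 \psi-\psi\circ gh=(\psi-\psi\circ g)+\bigl(\psi\circ g-(\psi\circ g)\circ h\bigr),\qquad
 \psi-\psi\circ g^{-1}=\psi'\circ g-\psi',
\]
where $\psi'=\psi\circ g^{-1}$, show that it suffices to let $g$ run over the generators.
\end{proof}

The Cartesian product makes $\Kc$ a commutative ring with unit $[I]$. The cube $I^k$ is the union of $k!$ permuted copies of $\{0<x_1<\dots<x_k<1\}$. Hence $k!$ is invertible, and $\Kc$ is a $\QQ$-algebra. An integral linear change of coordinates gives
\begin{equation}\label{eq:simplex}
 [\Delta_k]=\frac1{k!},\qquad \Delta_k=\{p\in\RR_{>0}^k\mid p_1+\dots+p_k<1\}.
\end{equation}

For a rational function $f$ which is positive and integrable on $S$, put
\[
 \langle S,f\rangle=\bigl[\{(x,u)\mid x\in S,\ 0<u<f(x)\}\bigr]\in\Kc .
\]
We may always increase the number of variables, since $\langle S\times I,f\rangle=\langle S,f\rangle$. For $n\ge2$, let $H_n$ be the group of birational maps of $\RR^n$ generated by the integral affine group and by $x\mapsto(x_1,x_1x_2,x_3,\dots,x_n)$. It contains the monomial maps with exponent matrix in $\GL_n(\ZZ)$.

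Call an affine form \emph{primitive} if it is a coordinate of an element of the integral affine group. Multiplying one variable by a primitive form in the other variables is an element of $H_n$.

\begin{lem}\label{lem:calculus}
The following identities hold in $\Kc$.
\begin{enumerate}
\item $\langle\varphi(S),f\rangle=\langle S,(f\circ\varphi)|\Jac\varphi|\rangle$ for $\varphi\in H_n$.
\item $\langle S,f\rangle\langle S',f'\rangle=\langle S\times S',ff'\rangle$ if $f$ is a product of integer powers of primitive forms.
\item $\langle\RR_{>0}^k,(1+q_1+\dots+q_k)^{-5}\rangle=(4-k)!/24$ for $0\le k\le3$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) For a birational map $\varphi$, put
\begin{equation}\label{eq:lift}
 \widehat\varphi(x,u)=\bigl(\varphi(x),\,u/\Jac\varphi(x)\bigr).
\end{equation}
The map $\varphi\mapsto\widehat\varphi$ is a homomorphism, and it sends the generators of $H_n$ into $G_{n+1}$. Apply $\widehat\varphi$, followed by $u\mapsto-u$ on the part where $\Jac\varphi<0$.

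(2) The map $(u,u')\mapsto(u/f,fu')$ is a product of integral affine conjugates of $g_3^{\pm1}$. It sends $\{0<u<f,\ 0<u'<f'\}$ to $\{0<u<1,\ 0<u'<ff'\}$.

(3) The cube $I^{r+1}$ is the union of $r+1$ permuted copies of $\{0<y_1,\dots,y_r<z<1\}$. Substituting $y_i=zy_i'$, we obtain $\langle I,z^r\rangle=1/(r+1)$.

Now put $s_j=1+q_1+\dots+q_j$ and $z_j=s_{j-1}/s_j$, with $s_0=1$. This is an integral affine change of variables followed by a monomial one. It transforms the domain into $I^k$ and the density into $\prod_j z_j^{3-k+j}$. By (1) and (2), the class equals $\prod_{j=1}^k(4-k+j)^{-1}=(4-k)!/24$.
\end{proof}

\subsection{The three-term identity}

Let $a$ be a bounded semi-algebraic function on a bounded set $B$. Define
\[
 [a]_B=\bigl[\{x\in B,\ 0<t<a(x)\}\bigr]-\bigl[\{x\in B,\ a(x)<t<0\}\bigr]\in\Kb .
\]
For $a\le b$, the band $\{x\in B,\ a(x)<t<b(x)\}$ has class $[b]_B-[a]_B$.

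\begin{propo}\label{propo:three}
Let $a_1,a_2,a_3\ge0$ be semi-algebraic functions on $B$ with $a_1+a_2+a_3=1$. Then
\[
 [a_1]_B+[a_2]_B+[a_3]_B=[B].
\]
\end{propo}

\begin{proof}
Put $\ell(Y)=1-Y_1-Y_2-Y_3$ for $Y\in\RR^3$, and consider
\[
 W=\{(x,Y,Z)\in B\times\RR^3\times\RR^3\mid Y_i<Z_i\text{ for all }i,\ \ \ell(Z)>0\},\qquad \rho=\ell(Y)^{-5}.
\]
The density $\rho$ is positive on $W$. Almost everywhere on $W$ we have
\begin{equation}\label{eq:indic}
 \one_{Y_i<a_i<Z_i}=\one_{Y_i<0<Z_i}+\one_{0<Y_i<a_i}-\one_{0<Z_i<a_i}\qquad(i=1,2,3).
\end{equation}
The product of the three left-hand sides is zero. Indeed, if $Z_i>a_i$ for all $i$, then $\ell(Z)<0$. Expanding the product of the right-hand sides, we obtain
\begin{equation}\label{eq:27}
 \sum_{P=(P_0,P_+,P_-)}(-1)^{|P_-|}\,\one_{W_P}=0 .
\end{equation}
Here $P$ runs over the $27$ ordered partitions of $\{1,2,3\}$ into three possibly empty parts. The set $W_P\subset W$ is defined by the first, second or third condition on the right of \eqref{eq:indic}, according as $i$ lies in $P_0$, $P_+$ or $P_-$.

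We compute $\langle W_P,\rho\rangle$. Put $M=P_+\cup P_-$, $m=|M|$ and $j=|P_-|$. Let
\[
 t_i=0\ \ (i\in P_0),\qquad t_i=Y_i\ \ (i\in P_+),\qquad t_i=Z_i\ \ (i\in P_-),
\]
and
\[
 p_i=Z_i-t_i\ \ (i\notin P_-),\qquad q_i=t_i-Y_i\ \ (i\notin P_+).
\]
There are $3-j$ variables $p_i$ and $3-m+j$ variables $q_i$. Together with $(t_i)_{i\in M}$, they are obtained from $(Y,Z)$ by an element of $\GL_6(\ZZ)$. Write
\[
 T_M=\{(x,(t_i)_{i\in M})\mid x\in B,\ 0<t_i<a_i(x)\},\qquad h=1-\sum_{i\in M}t_i .
\]
The function $h$ is positive on $T_M$. It is a primitive form if $m\ge1$, and it equals $1$ if $m=0$. In the new coordinates,
\[
 W_P=\Bigl\{(x,t)\in T_M,\ \ p_i>0,\ \ \sum p_i<h,\ \ q_i>0\Bigr\},\qquad \rho=\Bigl(h+\sum q_i\Bigr)^{-5}.
\]
Divide each of the $6-m$ variables $p_i,q_i$ by $h$. The domain becomes $T_M\times\Delta_{3-j}\times\RR_{>0}^{3-m+j}$, and the density becomes $h^{1-m}(1+\sum q_i)^{-5}$.

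This density is integrable. For $m\ge1$ we have $h\ge\sum_{i\in M}(a_i-t_i)$, and $(s_1+\dots+s_m)^{1-m}$ is integrable on $I^m$. Therefore \eqref{eq:simplex} and Lemma~\ref{lem:calculus} apply, and give
\[
 \langle W_P,\rho\rangle=\frac{(1+m-j)!}{24\,(3-j)!}\ \langle T_M,h^{1-m}\rangle .
\]

The relation \eqref{eq:27} holds also for the indicator functions of the regions under $\rho$. Hence
\[
 \sum_{M\subset\{1,2,3\}}c_{|M|}\,\langle T_M,h^{1-|M|}\rangle=0,\qquad
 c_m=\sum_{j=0}^m(-1)^j\binom mj\frac{(1+m-j)!}{(3-j)!}.
\]
The four coefficients are
\[
 c_0=\tfrac16,\qquad c_1=\tfrac13-\tfrac12=-\tfrac16,\qquad c_2=1-2+1=0,\qquad c_3=4-9+6-1=0 .
\]
The class for $M=\emptyset$ is $[B]$, and the class for $M=\{i\}$ is $[a_i]_B$. The result follows.
\end{proof}

\begin{rem}
For $t\in\RR^3$, the integral of $\rho$ over $\{Y_i<t_i<Z_i,\ \ell(Z)>0\}$ equals $\max(\ell(t),0)/144$. Thus the linear form $\ell(t)$ is the weighted volume of a region which disappears when $\ell(t)=0$, and each wall of this region involves at most one $t_i$. This is why the proof never has to move one of the graphs $t=a_i(x)$ onto another.
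\end{rem}

\subsection{Bounded shears}

\begin{propo}\label{propo:cav}
Let $a,b$ be bounded semi-algebraic functions on a bounded set $B$.
\begin{enumerate}
\item $[a+b]_B=[a]_B+[b]_B$.
\item The shear $(x,t)\mapsto(x,t+a(x))$ preserves the class of every bounded semi-algebraic subset of $B\times\RR$.
\item If $a,b\ge0$, then $[\{x\in B,\ 0<t<a(x),\ 0<u<b(x)\}]=[ab]_B$.
\end{enumerate}
\end{propo}

\begin{proof}
(1) Reflections and integer translations give $[k\pm a]_B=k[B]\pm[a]_B$ for $k\in\ZZ$. After partitioning $B$, we may therefore assume that $0\le a,b<1$. Where $a+b\le1$, apply Proposition~\ref{propo:three} to $(a,b,1-a-b)$ and to $(a+b,0,1-a-b)$, and subtract. Where $a+b>1$, apply it to $(1-a,1-b,a+b-1)$.

(2) Cut the set into bands $\{x\in B',\ v(x)<t<w(x)\}$. The image of such a band has class $[w+a]_{B'}-[v+a]_{B'}$, which equals $[w]_{B'}-[v]_{B'}$ by (1).

(3) Both sides are additive in $b$ by (1). Writing $b=(b+1)-1$, we may assume that $b\ge1$. The map $(t,u)\mapsto(bt,u/b)$ is then a composition of shears which are bounded on bounded sets, because
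\begin{equation}\label{eq:whitehead}
 \begin{pmatrix}b&0\\0&1/b\end{pmatrix}=w(b)\,w(-1),\qquad
 w(b)=\begin{pmatrix}1&b\\0&1\end{pmatrix}\begin{pmatrix}1&0\\-1/b&1\end{pmatrix}\begin{pmatrix}1&b\\0&1\end{pmatrix}.
\end{equation}
It sends our set to $\{x\in B,\ 0<t<ab\}\times I$, and we conclude by (2).
\end{proof}

\section{Differentials of bounded functions and resolution of poles}\label{sec:kahler}

We now attach a class in $\Kb$ to every convergent integral, and check that this class respects the KZ-rules. For a semi-algebraic set $V\subset\RR^d$, possibly unbounded, let $\Oc(V)$ be the $\QQ$-algebra of bounded semi-algebraic functions on $V$, modulo equality almost everywhere. We work with expressions $f_0\,\dd f_1\wedge\dots\wedge\dd f_d$ in such functions. Similar expressions in continuous functions underlie the semi-algebraic forms of Kontsevich and Soibelman~\cite{KS}.

\subsection{Signed images}

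Let $F=(f_1,\dots,f_d)\in\Oc(V)^d$. Partition $V$ into a set on which $\Jac F=0$ and open sets $V_k$ on which $F$ is a diffeomorphism onto its image, with Jacobian of constant sign $\varepsilon_k$. Define
\[
 \{f_1,\dots,f_d\}_V=\sum_k\varepsilon_k\,[F(V_k)]\in\Kb .
\]
Taking common refinements shows that this does not depend on the partition. The symbol is additive in $V$ and alternating in the $f_i$. A semi-algebraic change of coordinates on $V$ with Jacobian of constant sign multiplies it by that sign.

For $f_0\in\Oc(V)$, let $s$ be the coordinate on $I$ and put
\begin{equation}\label{eq:Lambda}
 \Lambda_V(f_0;F)=\{f_1,\dots,f_d,sf_0\}_{V\times I}
 =\sum_k\varepsilon_k\,\bigl[f_0\circ(F|_{V_k})^{-1}\bigr]_{F(V_k)} .
\end{equation}

\begin{lem}\label{lem:leibniz}
The symbol $\Lambda_V$ is additive in each of its $d+1$ arguments. For $d\geq1$, $p\in\Oc(V)^{d-1}$ and $e,f,g\in\Oc(V)$, it satisfies
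\begin{equation}\label{eq:leibniz}
 \Lambda_V(e;p,fg)=\Lambda_V(ef;p,g)+\Lambda_V(eg;p,f).
\end{equation}
\end{lem}

\begin{proof}
Fix $p$ and finitely many other functions in $\Oc(V)$. The part of $V$ where $p$ has rank less than $d-1$ contributes zero to every symbol containing $p$. The rest is a union of pieces on which $p$, together with one of the coordinates, is a diffeomorphism onto its image. Take a cylindrical decomposition of these images and rescale each band. We are reduced to the following situation:
\begin{itemize}
\item $V=B\times I$ with $B$ bounded, and $p(y,t)=y$;
\item each of the given functions is $C^1$, and its $t$-derivative is everywhere positive, everywhere negative, or zero.
\end{itemize}
Write $f^-$ and $f^+$ for the limits of $f$ at $t=0$ and $t=1$. Then
\[
 \{p,f\}_V=[f^+]_B-[f^-]_B .
\]
Applying this to $f$, $g$ and $f+g$, Proposition~\ref{propo:cav}(1) shows that $\{p,f\}_V$ is additive in $f$. By alternation, the symbol $\{\cdots\}$ is additive in every argument, in every dimension. So is $\Lambda_V$, by \eqref{eq:Lambda}.

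Both sides of \eqref{eq:leibniz} are now additive in each of $e,f,g$. In the situation above, each of these functions is a difference of two bounded positive functions with positive $t$-derivative. For example, if $\partial_t f\geq0$, write $f=(f+t+c)-(t+c)$ with $c$ large. We may thus assume that $e,f,g$ are positive, with positive $t$-derivatives.

For fixed $y$, the boxes $(0,e(y,t))\times(0,f(y,t))\times(0,g(y,t))$ increase with $t$. Almost every point of the final box outside the initial box is crossed exactly once, by exactly one of the three moving faces. The points crossed by the third face form the set
\[
 \{(y,u,v,g(y,t))\mid y\in B,\ t\in I,\ 0<u<e(y,t),\ 0<v<f(y,t)\}.
\]
By Proposition~\ref{propo:cav}(3) and \eqref{eq:Lambda}, its class is $\Lambda_V(ef;p,g)$. Adding the three faces, and applying Proposition~\ref{propo:cav}(3) to the initial and final boxes, we find
\[
 \Lambda_V(ef;p,g)+\Lambda_V(eg;p,f)+\Lambda_V(fg;p,e)=[e^+f^+g^+]_B-[e^-f^-g^-]_B .
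\]
The same argument for the rectangles $(0,e)\times(0,fg)$ gives
\[
 \Lambda_V(e;p,fg)+\Lambda_V(fg;p,e)=[e^+f^+g^+]_B-[e^-f^-g^-]_B .
\]
Subtracting proves \eqref{eq:leibniz}.
\end{proof}

For a $\QQ$-algebra $A$, let $\Omega^d_A$ be the $d$-th exterior power of the module of K\"ahler differentials over $\ZZ$, or equivalently over $\QQ$. As an abelian group, it is presented by the symbols $f_0\,\dd f_1\wedge\dots\wedge\dd f_d$, subject to additivity in each argument, alternation in $f_1,\dots,f_d$, and the Leibniz rule. By Lemma~\ref{lem:leibniz}, we obtain a homomorphism
\[
 \Lambda_V:\Omega^d_{\Oc(V)}\longrightarrow\Kb .
\]

\subsection{Integrable functions as differentials}

We use the following convergence criterion, due to Belkale and Brosnan~\cite{BB}; see also~\cite[Section~2]{Viu}.

\begin{lem}\label{lem:poles}
Let $X$ be a smooth variety of dimension $d$ over $\QQ$, let $\omega\neq0$ be a rational $d$-form on $X$, and let $U\subset X(\RR)$ be open and semi-algebraic. Suppose that $\partial U$ and the zeros and poles of $\omega$ lie in a simple normal crossing divisor $D$. If $\int_U|\omega|<\infty$, then $\omega$ is regular at every point of $\overline U$.
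\end{lem}

\begin{proof}
Near a point of $\overline U$, choose real analytic coordinates in which $D=\{y_1\cdots y_r=0\}$. Then $\omega$ is a unit times $y_1^{k_1}\cdots y_r^{k_r}\,\dd y_1\wedge\dots\wedge\dd y_d$, with $k_i\in\ZZ$. Since $\partial U\subset D$, the set $U$ contains one of the local orthants cut out by $D$. Convergence on this orthant forces $k_i\ge0$ for all $i$.
\end{proof}

\begin{propo}\label{propo:kahler}
The map
\[
 J:\ f_0\,\dd f_1\wedge\dots\wedge\dd f_d\longmapsto f_0\Jac(f_1,\dots,f_d)
\]
is an isomorphism from $\Omega^d_{\Oc(V)}$ onto the group of integrable semi-algebraic functions on $V$.
\end{propo}

\begin{proof}
The function $f_0\Jac F$ is integrable, because $f_0$ and the sets $F(V_k)$ are bounded. A partition of $V$ splits both groups into direct sums. So, given finitely many semi-algebraic functions, we may assume that $V$ is open and connected and that these functions are analytic. Together with the coordinates, they generate a finite field extension $L$ of $\QQ(x_1,\dots,x_d)$.

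Let $X$ be a smooth projective model of $L$ over $\QQ$. Evaluating the elements of $L$ identifies $V$, minus a set of lower dimension, with an open semi-algebraic set $U\subset X(\RR)$. Let $A\subset L$ be the ring of functions regular at every point of $\overline U$. As $\overline U$ is compact, we have $A\subset\Oc(V)$.

Remove from $X$ the zero locus of the sum of the squares of its homogeneous coordinates. We obtain an affine open set $\Spec A_0$ containing $X(\RR)$. Let $\Sigma\subset A_0$ consist of the functions with no zero on $\overline U$. If a rational function or form is regular along $\overline U$, its ideal of denominators has no common zero on $\overline U$. The sum of the squares of generators of this ideal is then a denominator lying in $\Sigma$. It follows that $A=\Sigma^{-1}A_0$. Since $A_0$ is smooth, $\Omega_A^d$ is projective, hence torsion-free. Therefore
\begin{equation}\label{eq:regular}
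 \Omega^d_A=\{\omega\in L\,\dd x_1\wedge\dots\wedge\dd x_d\mid\omega\text{ is regular along }\overline U\}.
\end{equation}

To prove injectivity, let $J(\alpha)=0$. Apply the construction to the functions occurring in an expression for $\alpha$, and choose $X$ so that they define morphisms $X\to\PP^1$. Being bounded on $U$, they belong to $A$. Thus $\alpha$ comes from an element of $\Omega^d_A$, and this element is zero by \eqref{eq:regular}.

To prove surjectivity, apply the construction to an integrable function $f\ne0$. After further blow-ups, Lemma~\ref{lem:poles} applies to $\omega=f\,\dd x_1\wedge\dots\wedge\dd x_d$. By \eqref{eq:regular}, we have $\omega\in\Omega^d_A$. Its image in $\Omega^d_{\Oc(V)}$ is a preimage of $f$.
\end{proof}

\subsection{Recovering the rules}

Define $\Phi(S,f)=\Lambda_S(J^{-1}f)\in\Kb$.

\begin{thm}\label{thm:iso}
The map $\Phi$ induces an isomorphism $\Pf\to\Kb$. It sends $(K,1)$ to $[K]$ for every bounded set $K$.
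\end{thm}

\begin{proof}
Rule (KZ1) is respected by construction. For (KZ2), we may assume that $\Jac\varphi$ has constant sign $\varepsilon$. If $f=J(\alpha)$, then $(f\circ\varphi)|\Jac\varphi|=J(\varepsilon\varphi^*\alpha)$, and $\Lambda_S(\varepsilon\varphi^*\alpha)=\Lambda_{S'}(\alpha)$.

Next, if $g=J(\alpha)$ on $B$, then $g=J(\alpha\wedge\dd t)$ on $B\times I$. Adding $t$ to the arguments of \eqref{eq:Lambda} multiplies every set by $I$. Hence
\begin{equation}\label{eq:dummy}
 \Phi(B\times I,g)=\Phi(B,g).
\end{equation}

For (KZ3), cut $S$ into bands on which $F$ and its two limits are $C^1$, and $\partial_tF$ is zero or of constant sign. The increments of $F$ along these bands are integrable by Fubini's theorem. By continuity in $t$, they add up to $F^+-F^-$. So it suffices to treat one band, on which we may assume $\partial_tF>0$. Put $g=F^+-F^-$. The map $(x,t)\mapsto(x,(F-F^-)/g)$ sends the band onto $B\times I$, with Jacobian $\partial_tF/g$. By (KZ2) and \eqref{eq:dummy}, we get $\Phi(S,\partial_tF)=\Phi(B,g)$. Thus $\Phi$ is defined on $\Pf$.

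If $K$ is bounded, the coordinates lie in $\Oc(K)$, and $\Phi(K,1)=\Lambda_K(1;x_1,\dots,x_d)=[K]$. In particular, $\Phi$ is surjective.

Finally, the relations of $\Kc$ are instances of the KZ-rules, so $[S]\mapsto(S,1)$ defines a homomorphism $\Psi:\Kc\to\Pf$. Applying (KZ3) and then (KZ2) to \eqref{eq:Lambda}, we obtain
\[
 \Psi\bigl(\Lambda_V(f_0;F)\bigr)=\sum_k\varepsilon_k\bigl(F(V_k),\,f_0\circ(F|_{V_k})^{-1}\bigr)=(V,f_0\Jac F).
\]
Hence $\Psi\circ\Phi$ is the identity, and $\Phi$ is injective.
\end{proof}

Theorem~\ref{thm:iso} and Lemma~\ref{lem:cobound} prove Theorem~\ref{thm:main}.

\begin{rem}
For integrals in at most $d$ variables, this section uses only sets in $\RR^{n}$ with $n\le d+2$. The proof of Proposition~\ref{propo:three} adds a fixed number of variables to $B$. Consequently, a derivation by the KZ-rules in at most $d$ variables yields an identity \eqref{eq:main} with $N\le d+c$, where $c$ is an absolute constant.
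\end{rem}

\section{Removing the auxiliary sets}\label{sec:equidec}

Write $S_1\sim S_2$ if the two sets are equidecomposable as in Theorem~\ref{thm:shears}. This is an equivalence relation, and it implies KZ-equivalence. Note that $G_N\subset E_N$ by \eqref{eq:whitehead}.

\subsection{Compactification by shears}

We follow the strategy of~\cite{Viu}, with charts chosen so that they can be realized by shears. For $n\ge2$, let $\Gamma_n$ be the group of birational maps of $\Af^n$ generated by the permutations of coordinates and the maps
\[
 (x,t)\mapsto(x,a(x)t+b(x)),\qquad a,b\in\QQ(x),\quad a\ne0 .
\]
It contains $H_n$ and $\GL_n(\QQ)$. By \eqref{eq:whitehead}, the lift \eqref{eq:lift} sends $\Gamma_n$ into $E_{n+1}$.

It is known that smooth blow-ups preserve the property of being locally isomorphic to open subsets of affine space~\cite{BHSV,BoBo}. We repeat the argument in order to keep track of the maps.

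\begin{lem}\label{lem:charts}
Let $X\to\PP^n$, $n\geq 2$, be a composition of blow-ups with smooth centers, defined over $\QQ$. Then $X$ is covered by charts isomorphic to open subsets of $\Af^n$, for which the induced birational maps to $\Af^n\subset\PP^n$ belong to $\Gamma_n$.
\end{lem}

\begin{proof}
The standard charts of $\PP^n$ differ by monomial maps. By induction, it suffices to treat the blow-up of an open set $V\subset\Af^n$ along a smooth irreducible center $Z$ of codimension $c\ge2$. A geometric point of the exceptional divisor is given by $z\in Z(\QQbar)$ and a vector $\nu\notin T_zZ$. Let $\overline Z$ be the closure of $Z$ in $\Af^n$.

A general linear projection $\pi:\Af^n\to\Af^{n-c+1}$ has the following properties: it is finite on $\overline Z$, no other point of $\overline Z$ lies above $\pi(z)$, and it is an isomorphism on $T_zZ\oplus\langle\nu\rangle$. Indeed, its projectivized kernel has dimension $c-2$, and has only to avoid a subvariety of $\PP^{n-1}$ of dimension at most $n-c$. Choose such a $\pi$ over $\QQ$, and linear coordinates $(x,y)$ with $\pi(x,y)=x$.

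The fiber of $\pi|_{\overline Z}$ above $\pi(z)$ is one reduced point. By Nakayama's lemma, $\pi|_{\overline Z}$ is a closed immersion above an affine neighborhood $V_0$ of $\pi(z)$, defined over $\QQ$. Shrinking $V_0$, we may assume that the image is a smooth hypersurface $\{P=0\}$. Above $V_0$, the ideal of $\overline Z$ is then
\[
 \bigl(P(x),\ y_1-b_1(x),\ \dots,\ y_{c-1}-b_{c-1}(x)\bigr),
\]
with $b_i$ regular on $V_0$. The chart of the blow-up on which $P$ generates this ideal is given by $y_i=b_i(x)+P(x)y_i'$. This map belongs to $\Gamma_n$. The chart contains the chosen point, because $\dd P(\nu)\ne0$.
\end{proof}

\begin{propo}\label{propo:bounded}
For every semi-algebraic set $S$ of finite volume, there is a bounded semi-algebraic set $K$ with $S\sim K$.
\end{propo}

\begin{proof}
We may assume that $S$ is open in $\RR^n$, with $n\ge2$. Let $Y\subset\PP^n$ be a hypersurface over $\QQ$ containing $\partial S$ and the hyperplane at infinity. There is a composition $X\to\PP^n$ of blow-ups with smooth centers, which is an isomorphism outside $Y$ and turns $Y$ into a simple normal crossing divisor. Let $U\subset X(\RR)$ be the preimage of $S\setminus Y$. By Lemma~\ref{lem:poles}, the form $\dd x_1\wedge\dots\wedge\dd x_n$ is regular along the compact set $\overline U$.

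Partition $U$ into semi-algebraic sets, each relatively compact in one of the charts of Lemma~\ref{lem:charts}. We obtain $S=\bigsqcup_j\varphi_j(B_j)$, where $\varphi_j\in\Gamma_n$, the set $B_j$ is bounded, and $\Jac\varphi_j$ is bounded on $B_j$. The map $\widehat\varphi_j^{\,-1}\in E_{n+1}$ therefore sends $\varphi_j(B_j)\times I$ to a bounded set. Make these sets disjoint by integer translations, and let $K$ be their union.
\end{proof}

\subsection{Cancellation}

The last step is an easy stable version of Zylev's cancellation theorem for polytopes; see~\cite{Sah}.

\begin{proof}[Proof of Theorem~\ref{thm:shears}]
The $\sim$-classes of bounded sets form a commutative monoid $\mathcal M$ under disjoint union. By Proposition~\ref{propo:bounded}, every set of finite volume has a class in $\mathcal M$, and this class is additive. Since $G_N\subset E_N$, we obtain a homomorphism from $\Kc$ to the Grothendieck group of $\mathcal M$.

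Let $S_1$ and $S_2$ be KZ-equivalent. We may assume that they are bounded and that their common volume is positive. By Theorem~\ref{thm:iso}, their classes $a,b\in\mathcal M$ satisfy $a+c=b+c$ for some $c\in\mathcal M$.

Represent $a,b,c$ by bounded sets in the same space. A bounded set is covered by finitely many rational translates of any non-empty open set. So for $r=2^k$ large enough, $c$ is a summand of both $ra$ and $rb$. It follows that $ra+a=ra+b$ and $rb+a=rb+b$. Applying each relation $r$ times gives
\[
 2ra=ra+rb=2rb .
\]
The product with the triangle $\{0<x<y<1\}$ is an additive map $\delta:\mathcal M\to\mathcal M$ such that $2\delta$ is the identity. Applying $\delta^{k+1}$, we conclude that $a=b$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:equiv}]
By Theorem~\ref{thm:iso}, every element of $\Pf$ has the form $(K_1,1)-(K_2,1)$ with $K_1,K_2$ bounded. So the conjecture says exactly that bounded sets of equal volume are KZ-equivalent. Now apply Theorems~\ref{thm:main} and~\ref{thm:shears}.
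\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:rational}]
Split $(S,f)$ according to the sign of $f$, multiply by $I$, and apply the birational maps $(x,t)\mapsto(x,\pm f(x)t)$. Together with Proposition~\ref{propo:bounded}, this rewrites $(S,f)$ as $(K_+,1)-(K_-,1)$ with $K_\pm$ bounded, using only the allowed operations. Write the second integral as $(K'_+,1)-(K'_-,1)$ in the same way. Then apply Theorem~\ref{thm:shears} to $K_+\sqcup K'_-$ and $K'_+\sqcup K_-$.
\end{proof}

\section{Some applications and a counterexample}\label{sec:examples}

\subsection{Plane regions and solids of revolution}

Consider pairs $(C,D)$, where $C$ is a smooth affine curve over $\QQbar$ and $D\subset C(\QQbar)$ is finite. Huber and W\"ustholz~\cite[Theorem~13.3]{HW} proved that all $\QQbar$-linear relations between their periods follow from bilinearity and functoriality. In other words, the kernel of the integration map
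\begin{equation}\label{eq:HW}
 \bigoplus_{(C,D)}H^1_{\mathrm{dR}}(C,D)\otimes_\QQ H_1(C(\CC),D;\QQ)\longrightarrow\CC
\end{equation}
is generated by the elements $\varphi^*\omega\otimes\sigma-\omega\otimes\varphi_*\sigma$, where $\varphi$ is a morphism of pairs.

By a \emph{solid of revolution} we mean a set $\{(x,y)\in\RR\times\RR^{d-1}\mid(x,|y|)\in A\}$, where $A\subset\RR\times\RR_{\ge0}$ is bounded and semi-algebraic.

\begin{cor}\label{cor:plane}
Let $K_1,K_2$ be two bounded semi-algebraic subsets of $\RR^2$, or two solids of revolution in the same space $\RR^d$. If they have equal volume, then they satisfy an identity \eqref{eq:main}, and $K_1\sim K_2$.
\end{cor}

\begin{proof}
A class in $H^1_{\mathrm{dR}}(C,D)$ is represented by a regular form $\eta$ and a function $c$ on $D$. A homology class is represented by a semi-algebraic chain $\sigma$. Parametrizing $\sigma$, we view the real part of $\int_\sigma\eta-c(\partial\sigma)$ as an element of the $\QQ$-vector space $\Pf$. It does not depend on the representatives, by (KZ3) and by Stokes' formula in local charts of $C(\CC)$. It is also compatible with morphisms of pairs. Thus we have an additive map from the source of \eqref{eq:HW} to $\Pf$ which vanishes on the kernel of \eqref{eq:HW}. Evaluation is therefore injective on its image $\Pf_1$.

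Let $y$ be a bounded semi-algebraic function on a bounded interval. Its integral belongs to $\Pf_1$: piecewise, it is the integral of $y\,\dd x$ along a path with algebraic endpoints on the normalization of a plane curve. By (KZ3), it follows that $(A,P)\in\Pf_1$ for every bounded set $A\subset\RR^2$ and every polynomial $P$. Hence plane sets of equal area are KZ-equivalent.

For a solid of revolution, polar coordinates in $y$ transform the volume into the product of $(A,r^{d-2})$ with a positive integral depending only on $d$. Taking the product with a fixed integral preserves the KZ-rules. So solids of revolution of equal volume are KZ-equivalent too. Now apply Theorems~\ref{thm:main} and~\ref{thm:shears}.
\end{proof}

\subsection{Two representations of $\pi$}

The unit disk $K_1$ and the region
\[
 K_2=\{(x,y)\mid -1<x<1,\ -1<y(1+x^2)<1\},
\]
obtained in~\cite[Section~4]{Viu}, both have area $\pi$. By Corollary~\ref{cor:plane}, we have $K_1\sim K_2$. Denominators cannot be avoided here. The obstruction is a curved analogue of Hadwiger's translation invariants of polytopes.

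\begin{propo}
For no $N$ are $K_1^{(N)}$ and $K_2^{(N)}$ equidecomposable, with semi-algebraic pieces, by volume-preserving polynomial automorphisms of $\RR^N$.
\end{propo}

\begin{proof}
Let $\mathcal F$ be the orbit of $x_1^2+x_2^2-1$ under these automorphisms. Every $f\in\mathcal F$ is irreducible, and its set of real critical values is $\{-1\}$. In particular, its zero set is smooth, and distinct elements of $\mathcal F$ are not proportional.

For a bounded semi-algebraic set $S$, let $\chi_S^{\pm}$ be the limits of $\one_S$ along $\{f=0\}$ from the side $\pm f>0$. They exist almost everywhere for the surface measure $\sigma$. Put
\[
 \beta(S)=\sum_{f\in\mathcal F}\int_{f=0}(\chi_S^--\chi_S^+)\,\frac{\dd\sigma}{|\nabla f|}.
\]
Each integral is finite. Only those $f$ that divide an equation of $\partial S$ contribute, so the sum is finite. The function $\beta$ is additive and vanishes on sets of measure zero. It is invariant, because $\dd\sigma/|\nabla f|$ is the quotient of the volume form by $\dd f$.

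We have $\beta(K_1^{(N)})=\pi$. The boundary of $K_2^{(N)}$ lies in hyperplanes and in the hypersurfaces $x_2(1+x_1^2)=\pm1$. Their equations are irreducible and have no real critical point, so none is proportional to an element of $\mathcal F$. Hence $\beta(K_2^{(N)})=0$.
\end{proof}

\section{Conclusions}\label{sec:concl}

\subsection*{The period conjecture}
By Corollary~\ref{cor:equiv}, the conjecture asks whether the integral is the only obstruction to solving the single linear equation \eqref{eq:main}. In Theorem~\ref{thm:shears}, each shear slides parallel lines along themselves. The conjecture thus also says that every equality between volumes of semi-algebraic sets follows from Cavalieri's principle, after passing to a higher dimension.

\subsection*{Auxiliary sets}
Theorem~\ref{thm:main} uses a finitely generated group together with auxiliary sets. Theorem~\ref{thm:shears} uses a larger group and no auxiliary sets. We do not know whether a finitely generated group can suffice without them.

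\subsection*{The equality problem}
Whether given functions $\psi_i$ satisfy \eqref{eq:main} can be decided by quantifier elimination. However, we have no bound for their degrees in terms of $K_1$ and $K_2$ alone. Our results therefore do not provide the equality algorithm asked for in~\cite[Problem~1]{KZ}.

\begin{thebibliography}{BHSV08}

\bibitem[Ayo14]{Ayoub}
J.~Ayoub, \emph{Periods and the conjectures of Grothendieck and Kontsevich--Zagier}, Eur. Math. Soc. Newsl. \textbf{91} (2014), 12--18.

\bibitem[BB03]{BB}
P.~Belkale and P.~Brosnan, \emph{Periods and Igusa local zeta functions}, Int. Math. Res. Not. (2003), no.~49, 2655--2670.

\bibitem[BCR98]{BCR}
J.~Bochnak, M.~Coste and M.-F.~Roy, \emph{Real algebraic geometry}, Springer, 1998.

\bibitem[BHSV08]{BHSV}
G.~Bodn\'ar, H.~Hauser, J.~Schicho and O.~Villamayor, \emph{Plain varieties}, Bull. Lond. Math. Soc. \textbf{40} (2008), 965--971.

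\bibitem[BoB14]{BoBo}
F.~Bogomolov and C.~B\"ohning, \emph{On uniformly rational varieties}, in: Topology, geometry, integrable systems, and mathematical physics, Amer. Math. Soc., 2014, 33--48.

\bibitem[CVS22]{CVS}
J.~Cresson and J.~Viu-Sos, \emph{On the equality of periods of Kontsevich--Zagier}, J. Th\'eor. Nombres Bordeaux \textbf{34} (2022), 323--343.

\bibitem[Hir64]{Hir}
H.~Hironaka, \emph{Resolution of singularities of an algebraic variety over a field of characteristic zero I, II}, Ann. of Math. \textbf{79} (1964), 109--326.

\bibitem[HMS17]{HMS}
A.~Huber and S.~M\"uller-Stach, \emph{Periods and Nori motives}, Springer, 2017.

\bibitem[HW22]{HW}
A.~Huber and G.~W\"ustholz, \emph{Transcendence and linear relations of 1-periods}, Cambridge Tracts in Mathematics \textbf{227}, Cambridge Univ. Press, 2022.

\bibitem[KS00]{KS}
M.~Kontsevich and Y.~Soibelman, \emph{Deformations of algebras over operads and the Deligne conjecture}, in: Conf\'erence Mosh\'e Flato 1999, Vol.~I, Kluwer, 2000, 255--307.

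\bibitem[KZ01]{KZ}
M.~Kontsevich and D.~Zagier, \emph{Periods}, in: Mathematics unlimited -- 2001 and beyond, Springer, 2001, 771--808.

\bibitem[Sah79]{Sah}
C.-H.~Sah, \emph{Hilbert's third problem: scissors congruence}, Pitman, 1979.

\bibitem[Viu15]{Viu}
J.~Viu-Sos, \emph{A semi-canonical reduction for periods of Kontsevich--Zagier}, arXiv:1509.01097.

\bibitem[Xia26]{Xiang}
Li Xiang, \emph{Joint algebraic independence of Gamma values, prime logarithms, odd zeta and even beta values}, arXiv:2612.21001.

\end{thebibliography}

\end{document}
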